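\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The kinetic steady state of a granular gas heated from below, at arbitrary load and inelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider inelastic hard disks under gravity, fluidized by a thermal bottom wall and described by the nonlinear Boltzmann equation. We prove that a steady state exists for every number $M$ of layers of grains and every restitution coefficient $r<1$. No closure and no small parameter are used. In every steady state the velocity tails are Gaussian at the wall temperature $T_w$, and at large heights the gas approaches a barometric Maxwellian at temperature $T_w$, with amplitude reduced by $e^{-2M}$. The unbounded growth of the temperature predicted by hydrodynamics is therefore only an intermediate regime. The vertical temperature obeys an exact sum rule, whose value lies between $2M-0.70$ and $2M+0.18$ whatever the inelasticity. We also bound the power injected by the wall from both sides, and prove that the flux temperature has an interior minimum when $(1-r^2)M\ge7.2$.
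\end{abstract}

\maketitle

\section{Introduction}

A granular gas loses energy in its collisions, and stays fluidized only if energy is supplied from outside. In the most common arrangement the supply comes from the bottom wall, to which gravity keeps returning the grains. The resulting state is inhomogeneous and in general far from local equilibrium.

Baldassarri, Marini Bettolo Marconi, Puglisi and Vulpiani~\cite{bmpv} simulated this system and found non-Gaussian velocity distributions. They also solved its Navier--Stokes equations in terms of Bessel functions. Their solution missed the temperature minimum seen in the simulations, and it could not be matched to the wall, so that the injected power remained undetermined.

Brey, Ruiz-Montero and Moreno~\cite{brm} later obtained the minimum from the hydrodynamics of the open system. Ram\'irez and Soto~\cite{rs} showed that the hydrodynamic temperature grows linearly above the minimum, and observed that this description must fail at some height, where the gas becomes collisionless. The velocity distribution under gravity has been studied by molecular dynamics~\cite{br,moon}. The known laws for overpopulated tails, such as $\exp(-Av^{3/2})$, were derived for homogeneous systems~\cite{vne,bgp}.

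Rigorous results on the nonlinear Boltzmann equation for inelastic spheres cover homogeneous steady states with bulk heating~\cite{gpv,bcl}, weakly inhomogeneous solutions with bulk heating~\cite{tristani}, and solutions near vacuum~\cite{alonso,chx}. With gravity, steady states are known for a linear homogeneous model~\cite{dmn}. For elastic gases, wall-driven steady states have been constructed near equilibrium~\cite{egkm}, and for large data in a slab by means of the entropy production~\cite{an}. Neither an equilibrium nor an $H$ theorem is available for grains. To our knowledge it was not known whether the Boltzmann equation of Ref.~\cite{bmpv} has a steady solution at all. A heavy and strongly inelastic column might instead collapse into a cold layer of zero thickness.

Our purpose is to prove that the steady solution always exists, and to obtain its main properties directly from the kinetic equation. The central observation is that a cold layer cannot be supported: at finite pressure, collisions cannot pass momentum from fast grains down to arbitrarily slow ones.

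Section II defines the model and Section III states the results. Section IV excludes the collapse, Section V treats large heights and velocities, and Section VI derives the properties of the temperature and compares them with hydrodynamics. Appendix A contains a Gaussian moment bound and Appendix B the construction of the solution.

\section{The Model}

We take model a) of Ref.~\cite{bmpv} with the stochastic wall, and leave the top open as in Refs.~\cite{brm,rs}. There are $N$ smooth disks of unit mass and diameter $\sigma$ above a wall of width $L_x$. The distribution $f$ depends on the height $y\ge0$ and on $v=(v_x,v_y)$. We measure velocities in units of $\sqrt{T_w}$ and heights in units of $T_w/g$, and absorb $\sigma$ into $f$. Two parameters remain: $r\in[0,1)$ and the load
\[
M=\sigma N/L_x=\int f\,dy\,dv .
\]
A collision with relative velocity $w=v-v_*$ and unit impact vector $\omega$ gives
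\[
v'=v-\tfrac{1+r}{2}(w\cdot\omega)\omega,\qquad v_*'=v_*+\tfrac{1+r}{2}(w\cdot\omega)\omega .
\]
Collisions occur at the rate $d\Pi=Bff_*\,d\omega\,dv\,dv_*\,dy$, where $B=(w\cdot\omega)_+$ and $f_*=f(y,v_*)$. The stationary Boltzmann equation is
\begin{equation}\label{BE}
Df=S-\nu f,\qquad D=v_y\partial_y-\partial_{v_y}.
\end{equation}
Here $\nu=\int Bf_*\,d\omega\,dv_*=2\int|w|f_*\,dv_*$, and the gain term is defined by $\int\psi\,dS=\int\psi(y,v')\,d\Pi$. The wall emits a flux $J$ of grains at $y=0$, with the probability law
\[
dW=(2\pi)^{-1/2}\,v_y\,e^{-|v|^2/2}\,dv,\qquad v_y>0 .
\]

Let $z_t$, $0\le t\le t_z$, be the free flight from $z=(y,v)$ to the wall. It conserves $v_x$, the energy $E=y+|v|^2/2$ and the apex height $H=y+v_y^2/2$. Its optical depth is $\tau(z,t)=\int_0^t\nu(z_u)\,du$. A source $\Sigma$ produces the distribution $\F\Sigma$ given by
\[
\int\psi\,d(\F\Sigma)=\int d\Sigma(z)\int_0^{t_z}\psi(z_t)\,e^{-\tau(z,t)}\,dt .
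\]
The integral form of Eq.~(\ref{BE}) with its boundary condition is
\begin{equation}\label{mild}
f=\F\Sigma,\qquad \Sigma=JW+S .
\end{equation}

We write $\av{\varphi}(y)=\int\varphi f\,dv$, without normalization. The density is $n=\av1$, and the mass above $y$ is $s(y)=\int_y^\infty n$. The norm of $L^p(dy)$ is $\|\cdot\|_p$, and $|\mu|$ is the total mass of a measure $\mu$.

A \emph{steady state} is a solution $f\ge0$ of Eq.~(\ref{mild}), for some $J\ge0$, which has mass $M$, is even in $v_x$, and satisfies $\av{(1+E)^j}\in L^2$ for all $j$. The last condition makes all moments of $f$ and $\Pi$ finite, and it permits stretched exponential tails. We allow $f(y,\cdot)$ to be a measure, although it will turn out to be a function.

For the construction we also need the truncated kernels
\begin{equation}\label{trunc}
B=\lambda\,(w\cdot\omega)\,\one_{\{w\cdot\omega\ge\epsilon|w|\}},\qquad 0<\lambda\le1,\quad 0\le\epsilon\le\tfrac12 .
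\end{equation}
They satisfy $\sqrt3\,\lambda|w|\le\int B\,d\omega\le2\lambda|w|$. The physical kernel has $\lambda=1$, $\epsilon=0$.

\section{Discussion of the results}

The following statements concern the physical kernel, and hold for all $M>0$ and $0\le r<1$.

\medskip\noindent\textbf{Result 1 (existence).}
\emph{A steady state exists. Every steady state is an integrable function, with integrable gain and loss terms and with $\|n\|_3\le C(M,r)$. The wall receives the same flux $J$ that it emits. This flux and the injected power $P$ satisfy, with an absolute constant $c>0$,}
\begin{equation}\label{JP}
\frac{M}{\sqrt{\pi/2}+\sqrt3}\le J\le\frac{M}{\sqrt{\pi/2}},\qquad
c\,(1-r^2)\,M\min(1,M)\le P\le\tfrac32J .
\end{equation}

\medskip\noindent\textbf{Result 2 (large heights and velocities).}
\emph{For any steady state let}
\[
f_\infty=\frac{A}{2\pi}\,e^{-y-|v|^2/2},\qquad A=\sqrt{2\pi}\,J\,e^{-2M}.
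\]
\emph{For each $b\in(0,1)$ there is $C=C(M,r,b)$ such that, for almost every $y\ge2$,}
\begin{equation}\label{top}
\int|v_y|\,e^{b|v|^2/2}|f-f_\infty|\,dv+\int_y^{y+1}\!dy'\!\int e^{b|v|^2/2}|f-f_\infty|\,dv\le\frac{C e^{-y}}{\sqrt y}.
\end{equation}
\emph{In any fixed horizontal stripe, and in the whole system, the fraction of grains with $|v_x|>u$ is $\exp[-u^2/2+o(u^2)]$ as $u\to\infty$.}

\medskip
In particular, the horizontal and vertical temperatures measured in the stripe $(y,y+1)$ are both $1+O(y^{-1/2})$. To describe the rest of the profile we use
\[
T_y=\frac{\av{v_y^2}}{n},\qquad \Theta=\frac{\av{|v_y|^3}}{2\av{|v_y|}} .
\]
The flux temperature $\Theta$ is the mean vertical kinetic energy of the grains crossing a given level. For a Maxwellian, both quantities equal the usual temperature.

\medskip\noindent\textbf{Result 3 (temperature profile).}
\emph{Every steady state obeys the sum rule}
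\begin{equation}\label{sum}
\lim_{Y\to\infty}\int_0^Y\Big(\frac1{T_y}-1\Big)dy=2M+\ln\frac{M}{\sqrt{2\pi}\,J}\ \in\ (2M-0.70,\ 2M+0.18).
\end{equation}
\emph{Moreover $\Theta$ is continuous, and}
\begin{equation}\label{min}
\Theta(0^+)\ge\tfrac12,\qquad \inf_y\Theta\le\frac{81}{\pi(1-r^2)^2M^2},\qquad \Theta(\infty)=1 .
\end{equation}
\emph{Hence $\Theta$ has its absolute minimum at a finite positive height whenever $(1-r^2)M\ge7.2$.}

\medskip
Neither the factor $e^{-2M}$ nor the interval in Eq.~(\ref{sum}) depends on $r$. In the elastic equilibrium, by contrast, the amplitude is $\sqrt{2\pi}J$ and the integral vanishes. The limits $r\to1$ and $y\to\infty$ therefore do not commute. The reason is that, for any inelasticity, almost all the highest grains have crossed the bed without colliding.

\section{Balance equations and absence of collapse}

In this section and in Appendix A, $f$ is a steady state for any of the kernels (\ref{trunc}). The constants $C,c>0$ may depend on $M$, $r$ and fixed exponents, but not on $\lambda$, $\epsilon$ or $f$.

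\subsection{Free flights}

The time that a flight spends in $dy$ is at most $\rho_H(y)\,dy$, where $\rho_H=\sqrt2\,(H-y)^{-1/2}\one_{\{0<y<H\}}$. For $h(y)\ge0$ put $[h]=\sup_H\int\rho_Hh\,dy$. Splitting the integral at $H-y=1$ and using H\"older's inequality gives the first of the bounds
\begin{equation}\label{br}
[h]\le C(\|h\|_{p_1}+\|h\|_{p_2}),\qquad \int h\,\av{\varphi}\,dy\le[h]\int\varphi\,d\Sigma ,
\end{equation}
where $1\le p_1<2<p_2$. The second holds for $\varphi=\varphi(E)\ge0$, by Eq.~(\ref{mild}).

By Liouville's theorem, the grains that have not collided since leaving the wall have the distribution
\begin{equation}\label{f0}
f_0=J\F W=J(2\pi)^{-1/2}e^{-E-\tau},
\end{equation}
where $\tau$ is the optical depth accumulated from the wall.

The other grains are spread in height by the random impact angle. Let $\alpha\in(-\pi/2,\pi/2)$ be the angle from $w$ to $\omega$. The collision rule gives
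\begin{equation}\label{angle}
v_y'=\ell\,(a+\sin\vartheta),\qquad w_y'=2\ell\,(\tilde a+\sin\vartheta),\qquad \ell=\tfrac{1+r}{4}|w| ,
\end{equation}
where $\vartheta=2\alpha+{\rm const}$, and $a,\tilde a$ do not depend on $\alpha$. Let $G$ be the density of the image of $d\vartheta$ under $\vartheta\mapsto(a+\sin\vartheta)^2/2$. Changing variables,
\[
\int G^{6/5}\le C\int_{-1}^1(1-t^2)^{-3/5}\,|a+t|^{-1/5}\,dt\le C .
\]
The last bound is uniform in $a$ by H\"older's inequality, since $\frac35+\frac15<1$. Convolution with $|y|^{-1/2}$ maps $L^{6/5}(\mathbb R)$ boundedly into $L^3(\mathbb R)$ (the Hardy--Littlewood--Sobolev inequality~\cite{ll}). Rescaling heights by $\ell^2$, we find $\|\int B\rho_{H'}\,d\omega\|_3\le C\lambda|w|\,\ell^{-1/3}$, where $H'$ is the apex height after the collision. If $\varphi\ge0$ is conserved along flights, Minkowski's inequality then gives
\begin{equation}\label{L3}
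\Big\|\int\varphi\,\F S\,dv\Big\|_3\le C\lambda\int|w|^{2/3}\sup_{\omega:\,B>0}\varphi(y,v')\,ff_*\,dv\,dv_*\,dy .
\end{equation}
This inequality does not require the $f$ that defines $S$ to be steady.

For a steady state, Eqs.~(\ref{f0}) and (\ref{L3}) show that all $\av{(1+E)^j}$ belong to $L^1\cap L^3$. By Eq.~(\ref{br}), all optical depths are finite. We now turn these finite norms into uniform bounds.

\subsection{Mass, momentum and energy}

Let $U$ be the flux measure of the grains landing on the wall. Integrating $\frac{d}{dt}(\psi e^{-\tau})$ along flights gives
\begin{equation}\label{bal}
\int\av{D\psi}\,dy=\int\psi\,dU+\int\av{\nu\psi}\,dy-\int\psi\,d\Sigma
=\int\psi\,dU-J\!\int\psi\,dW-\frac12\int\Delta\psi\,d\Pi ,
\end{equation}
where $\Delta\psi=\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)$. Taking $\psi=1$, $v_y$ and $E$, we get
\begin{equation}\label{cons}
|U|=J,\qquad M=J\sqrt{\pi/2}+\int|v_y|\,dU,
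\end{equation}
\begin{equation}\label{en}
P:=\frac32J-\frac12\int|v|^2dU=\frac{1-r^2}{8}\int(w\cdot\omega)^2\,d\Pi .
\end{equation}
Since $P\ge0$, we have $\int|v|^2dU\le3J$ and therefore $\int|v_y|\,dU\le\sqrt3J$. This proves the bounds on $J$ and the upper bound on $P$ in Eq.~(\ref{JP}).

Taking $\psi=\chi(y)$ and $\psi=\chi(y)v_y$, with $\chi(0)=0$, gives
\begin{equation}\label{press}
\av{v_y}=0,\qquad \av{v_y^2}=s,\qquad\text{so that}\qquad\int n\av{v_y^2}\,dy=M^2/2 .
\end{equation}
By symmetry also $\av{v_x}=0$, and Jensen's inequality gives $\int|w|^3f_*\,dv_*\ge n|v|^3$. Equation (\ref{en}) thus implies
\begin{equation}\label{m3}
\lambda\int n\av{|v|^3}\,dy\le C,\qquad\text{and hence}\qquad \int(|v|^2+|v_*|^2)\,d\Pi\le C .
\end{equation}

For the lower bound on $P$ take the physical kernel. Then $P=\frac{1-r^2}{6}\int|w|^3ff_*$, and Jensen's inequality gives $\int|w|^3f_*\,dv_*\ge|v|^2\nu/2$. Keeping only $f_0$,
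\[
P\ge\frac{1-r^2}{12}\,J\int v_x^2\,\big(1-e^{-\tau(z,t_z)}\big)\,dW .
\]
Consider the grains emitted with $v_x>1$ and $1<v_y<2$. If at least half of them collide, the integral exceeds an absolute constant. Otherwise the survivors form a mass of at least $cJ$ below $y=2$. Since $\nu\ge2n|v_y|$, every grain emitted with $v_y>2$ then has $\tau\ge cJ$. In both cases $P\ge c(1-r^2)J\min(1,J)$, which completes Eq.~(\ref{JP}).

\subsection{The bound on the density}

\emph{First step.} We bound $K=\lambda\int|w|^2ff_*\,dv\,dv_*\,dy$. This is a stationary analogue of the one-dimensional estimates of Bony and Cercignani~\cite{bony}. With $\psi=|v_y|$, Eqs.~(\ref{bal}) and (\ref{cons}) give $\frac12\int\Delta\psi\,d\Pi\le2M$. On the other hand $\Delta\psi\ge|w_y'|-|v_y|-|v_{*y}|$. Equation (\ref{angle}), restricted to $|\alpha|\le\pi/3$, gives $\int B|w_y'|\,d\omega\ge c\lambda|w|^2$. The Schwarz inequality and Eq.~(\ref{press}) give $\int|v_y|\,d\Pi\le\sqrt2\,MK^{1/2}$. Thus $cK\le2M+\sqrt2\,MK^{1/2}$, and
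\[
K\le C .
\]

\emph{Second step.} We write the momentum balance of the slow grains, using
\[
\psi(v_y)=\int_0^{v_y}\ln_+\frac1{|u|}\,du,\qquad|\psi|\le1 .
\]
This function has infinite slope at the origin, but it belongs to Zygmund's class:
\[
|\psi(a+h)+\psi(a-h)-2\psi(a)|\le\int_0^{|h|}\Big|\ln\frac{|a+t|}{|a-t|}\Big|\,dt\le C|h| .
\]
The last bound follows by scaling, because $\ln|(1+t)/(1-t)|$ is locally integrable and is bounded away from $t=1$.

A collision conserves $a=(v_y+v_{*y})/2$. So $\Delta\psi$ is the difference of two such second differences, with $h=w_y'/2$ and $h=w_y/2$, and $|\Delta\psi|\le C|w|$. Equation (\ref{bal}) now gives
\[
\int\av{\ln_+(1/|v_y|)}\,dy\le2J+CK\le C .
\]
At each height, Jensen's inequality and $\av{v_y^2}\le M$ give $2\av{\ln_+(1/|v_y|)}\ge n\ln_+(n/M)$. Therefore
\begin{equation}\label{log}
\int_{n>R}n\,dy\le\frac{C}{\ln(R/M)}\qquad(R>M).
\end{equation}

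\emph{Third step.} Use Eqs.~(\ref{f0}) and (\ref{L3}) with $\varphi=1$. By H\"older's inequality,
\[
\|n\|_3\le C+CK^{1/3}\Big(\int n^2\Big)^{2/3}\le C+C(RM)^{2/3}+C\Big(\int_{n>R}n\Big)^{1/3}\|n\|_3 .
\]
By Eq.~(\ref{log}) we can fix $R$ so that the last term is at most $\frac12\|n\|_3$. Since this norm is finite,
\begin{equation}\label{n3}
\|n\|_3\le C .
\end{equation}

\subsection{The energetic grains are optically thin}

Let $q_j=\av{|v_y|^j}$. Equations (\ref{bal}) and (\ref{m3}) with $\psi=v_y|v_y|$ give $\int q_1\,dy\le C$. With $\psi=\chi(y)v_y|v_y|$, where $\chi(0)=0$ and $\|\chi'\|_1\le1$, they then give $|\int\chi'q_3\,dy|\le C$. Hence $q_3\le C$.

Since $s^2=q_2^2\le q_1q_3$, we have $\int s^2dy\le C$. As $s$ is decreasing and at most $M$, it follows that $s\le Cy^{-1/2}$ and $\|s\|_3\le C$. Next, Eqs.~(\ref{f0}) and (\ref{L3}) with $\varphi=v_x^2$ give
\[
\|\av{v_x^2}\|_3\le C+C\lambda\int n\,\av{1+|v|^3}\,dy\le C .
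\]
Therefore $\|\av{|v|^2}\|_3\le C$.

If $E>R\ge1$, then either $y>R/2$, or $y\le R/2$ and $|v|^2>R$. The mass of such grains is at most $s(R/2)+R^{-1}\int_0^{R/2}\av{|v|^2}\,dy\le CR^{-1/3}$. Put $h_R=\av{|v|\one_{\{E>R\}}}$. From $h_R^2\le\av{\one_{\{E>R\}}}\av{|v|^2}$ we get $\|h_R\|_{3/2}\le CR^{-1/6}$ and $\|h_R\|_3\le C$. In the same way $\av{|v|}$ is bounded in $L^{3/2}\cap L^3$. Interpolation and Eq.~(\ref{br}) give
\begin{equation}\label{thin}
[n]+[\av{|v|}]+|\Pi|\le C,\qquad [h_R]\to0\ \text{ as }R\to\infty,
\end{equation}
uniformly in $\lambda$, $\epsilon$ and $f$.

We record one more consequence of Eq.~(\ref{n3}). Let $\varphi=\varphi(E)\ge0$ and $0<a<1$. For $1\le q<2$ we have $\|\rho_H\|_q\le C(1+E)^{1/2}$, and so $\|\av\varphi\|_q\le C\int\varphi(1+E)^{1/2}d\Sigma$. Also $\av{\varphi^a}\le n^{1-a}\av\varphi^a$. Choose $q$ so close to 2 that $1/p:=(1-a)/3+a/q<1/2$. H\"older's inequality and Eq.~(\ref{br}) then yield
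\begin{equation}\label{interp}
\|\av{\varphi^a}\|_1+\|\av{\varphi^a}\|_p+[\av{\varphi^a}]\le C\Big(\int\varphi\,(1+E)^{1/2}d\Sigma\Big)^a,\qquad p=p(a)>2 .
\end{equation}

\section{Large heights and velocities}

Put $\gamma=(1-r^2)/4$ and $v_\omega=v\cdot\omega$. Each outgoing normal velocity is a combination of $v_\omega$ and $v_{*\omega}$ with coefficients $(1\pm r)/2$. Its square is therefore at most $(1-2\gamma)(v_\omega^2+v_{*\omega}^2)$. It follows that the outgoing energies satisfy
\begin{equation}\label{plus}
E'\le E^+:=E+\tfrac12(1-\gamma)|v_*|^2-\tfrac12\gamma v_\omega^2,\qquad\text{and}\quad E_*'\le E^+\ \text{ if }E_*\le E .
\end{equation}
For the second inequality, start from $|v_*'|^2\le|v_*|^2+(1-2\gamma)v_\omega^2$ and use $\gamma|v_*|^2+(1-\gamma)v_\omega^2\le|v|^2$.

In Appendix A we deduce that, for some $\beta_0=\beta_0(M,r)\in(0,\frac12]$ and all the kernels (\ref{trunc}),
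\begin{equation}\label{gauss}
\int e^{\beta_0E}\,d\Sigma\le C .
\end{equation}
From now on the kernel is the physical one. We sharpen Eq.~(\ref{gauss}) by keeping the Gaussian factor that dissipation produces in the angular integral, as is done near vacuum in Refs.~\cite{alonso,chx}.

\subsection{The scattered grains}

Suppose that $\int e^{bE}d\Sigma\le C$ for some $b\in(0,1)$. Let $\varphi(E)>0$ be $\Sigma$-integrable, with $0<b_0\le(\ln\varphi)'\le b_1$ and $(1-\gamma)b_1<b$. We claim that
\begin{equation}\label{gain}
\int\varphi\,dS\le C\int_0^\infty\frac{\varphi(E)\,e^{-E}}{\sqrt{1+E}}\,dE ,
\end{equation}
where $C$ depends on $\varphi$ only through $b_0$ and $b_1$.

Fix $b'$ with $(1-\gamma)b_1<b'<b$, and put $h=\av{e^{b'E}}$. By Eq.~(\ref{interp}), $\|h\|_1+[h]\le C$. By Eq.~(\ref{plus}),
\[
\int B\varphi(E')\,d\omega\le\varphi(E)\,e^{(1-\gamma)b_1|v_*|^2/2}\int(|v_\omega|+|v_*|)\,e^{-\gamma b_0v_\omega^2/2}\,d\omega
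\le\frac{C\varphi(E)\,e^{b'|v_*|^2/2}}{1+|v|}.
\]
Integrate this against $f_*$ and use $1+E\le(1+y)(1+|v|)^2$. The result is at most $C\varphi(E)(1+E)^{-1/2}e^{-b'y/2}h(y)$. Splitting at $y=H/2$ shows that $\int\rho_He^{-b'y/2}h\,dy\le C(1+H)^{-1/2}$. Hence
\[
\int\varphi\,dS\le C\int\frac{\varphi(E)}{\sqrt{(1+E)(1+H)}}\,d(JW+S).
\]
In the wall term $v_y/\sqrt{1+H}\le\sqrt2$, and polar coordinates give the right side of Eq.~(\ref{gain}). In the $S$ term, the energies above a large constant contribute at most $\frac12\int\varphi\,dS$. The remaining energies contribute at most $C\varphi(0)$, which is also bounded by the right side of Eq.~(\ref{gain}). This proves the claim.

We use it twice. First take $\varphi=\exp[bE+(b_1-b)\min(E,R)]$, with $b<b_1<\min\{1,b/(1-\gamma)\}$, and let $R\to\infty$. This raises the exponent from $b$ to $b_1$. Starting from Eq.~(\ref{gauss}), finitely many steps give
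\begin{equation}\label{allb}
\int e^{bE}d\Sigma+\|\av{e^{bE}}\|_1+[\av{e^{bE}}]\le C\qquad\text{for each }b<1,
\end{equation}
where the last two terms come from Eq.~(\ref{interp}).

We may now take $b_0<1<b_1<1/(1-\gamma)$. Let $\varphi=e^{b_1(E-R)}$ for $E<R$ and $\varphi=e^{b_0(E-R)}$ for $E\ge R$. Equation (\ref{gain}) becomes
\begin{equation}\label{Stail}
\int_{E\ge R}e^{b_0(E-R)}\,dS\le C\,R^{-1/2}e^{-R}\qquad(R\ge1).
\end{equation}
A flight that reaches the level $y$ has $E\ge y$, and $|v|^2/2\le E-y$ at and above that level. It crosses the level at most twice, and spends a time of at most $2\sqrt2$ in $(y,y+1)$. So Eq.~(\ref{Stail}), with $R=y$ and $b_0=b$, bounds the contribution of $\F S$ to both terms of Eq.~(\ref{top}).

\subsection{The unscattered grains}

It remains to evaluate $\tau$ in Eq.~(\ref{f0}) at a point $(y,v)$ with $y\ge2$. Along the flight we have $\big||w|-|v_y|\big|\le|v_x|+|v_*|$, and so
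\[
\big|\nu-2n|v_y|\big|\le2|v_x|\,n+2\av{|v|}.
\]
During the ascent from the wall to $y/2$ the vertical speed is at least $\sqrt y$. This part of the flight contributes $2M-2s(y/2)+O((1+|v_x|)/\sqrt y)$ to $\tau$. The rest of the flight lies above $y/2$ and contributes $O((1+|v_x|)e^{-y/8})$, by Eq.~(\ref{allb}) with $b=\frac12$. The same equation gives $s(y/2)\le Ce^{-y/4}$. Therefore
\[
|e^{-\tau}-e^{-2M}|\le|\tau-2M|\le C(1+|v_x|)/\sqrt y .
\]
Since $f=f_0+\F S$, Eq.~(\ref{top}) follows.

Finally, Eq.~(\ref{thin}) gives $\tau\le C(1+\sqrt E)$ on every flight, so that $f\ge c\,e^{-E-C\sqrt E}$. Together with the upper bound (\ref{allb}), this gives the tail of $v_x$ and completes the proof of Result 2.

\section{The temperature profile and the hydrodynamics}

Since $f\ge f_0>0$, both $n$ and $s$ are positive. Equation (\ref{press}) gives $1/T_y=n/s=-(\ln s)'$, and so
\[
\int_0^Y\Big(\frac1{T_y}-1\Big)dy=\ln\frac{M}{s(Y)e^Y}.
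\]
Summing Eq.~(\ref{top}) over stripes shows that $s(Y)e^Y\to A$. This proves the identity in Eq.~(\ref{sum}). By Eq.~(\ref{JP}), the ratio $M/(\sqrt{2\pi}J)$ lies between $\frac12$ and $\frac12+\sqrt{3/(2\pi)}$, which gives the stated interval.

We turn to $\Theta=q_3/(2q_1)$. Each crossing of the level $y$ by a flight contributes $|v_y|^{j-1}e^{-\tau}$ to $q_j(y)$. The source $\Sigma$ gives no weight to any single positive starting height or, by Eq.~(\ref{angle}), to any single apex height. Dominated convergence therefore shows that $q_1$ and $q_3$ are continuous, with
\[
q_1(0^+)=2J,\qquad q_3(0^+)=2J+\int v_y^2\,dU .
\]
Thus $\Theta(0^+)\ge\frac12$, while $\Theta(\infty)=1$ follows from Eq.~(\ref{top}).

For real $a,b$ one has $|a-b|^3\ge|a|^3+|b|^3-3ab(|a|+|b|)$. This is an equality if $ab\le0$, and for $a\ge b>0$ it reduces to $3a\ge b$. Since $\av{v_y}=0$, it gives $\int|w|^3ff_*\,dv\,dv_*\ge2nq_3$. Also $s^2\le q_1q_3$ means that $q_3\ge s\sqrt{2\Theta}$. Hence
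\[
\frac32\sqrt{\frac2\pi}\,M\ge P\ge\frac{1-r^2}{3}\int ns\sqrt{2\Theta}\,dy\ge\frac{(1-r^2)M^2}{6}\,\inf_y\sqrt{2\Theta}.
\]
This is the middle inequality of Eq.~(\ref{min}). The bound is below $\frac12$ when $(1-r^2)M>\sqrt{162/\pi}\simeq7.18$, and Result 3 is proved.

These facts delimit what hydrodynamics can describe. The Bernoulli relation of Ref.~\cite{bmpv} holds exactly down to the wall, provided the pressure is understood as $nT_y$; this is Eq.~(\ref{press}). The injected power is of order $M$ for $M\ge1$ at fixed $r$, whatever the structure of the boundary layer. The minimum, explained in Refs.~\cite{brm,rs} through a density gradient term in the heat flux, is present in $\Theta$ without any constitutive relation, even at $r=0$. The linear growth of Ref.~\cite{rs}, on the other hand, cannot continue indefinitely, because the temperature tends to $T_w$.

For large $M$ the amplitude $e^{-2M}$ is very small, so the asymptotic regime of Result 2 involves very few grains. It is compatible with the non-Gaussian distributions observed at moderate velocities~\cite{bmpv,br}, and should be easiest to observe with one or two layers.

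\section{Conclusions}

The Boltzmann equation for inelastic disks above a thermal wall has a steady solution for every load and every inelasticity. In all such solutions the wall flux is fixed by the load to within a factor $2.4$, and the far tails and the upper atmosphere are at the wall temperature. The vertical temperature obeys the sum rule (\ref{sum}), and the flux temperature has an interior minimum once $(1-r^2)M\ge7.2$.

We have not proved uniqueness or stability, and horizontally uniform states may be unstable to convection in wide containers. The periodically vibrating wall and the inclined channel of Ref.~\cite{bmpv} are not covered.

\section*{Appendix A: the Gaussian bound}

We prove Eq.~(\ref{gauss}). The contraction by angular averaging used below is of Povzner type, as in the homogeneous theory~\cite{bgp}. For a nondecreasing weight $\varphi(E)\ge0$ of polynomial growth, Eq.~(\ref{plus}), the symmetry of $\Pi$ and Eq.~(\ref{bal}) give
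\begin{equation}\label{A1}
\int\varphi\,dS\le2\int_{E_*\le E}\varphi(E^+)\,d\Pi,\qquad \int\varphi(E)\,d\Pi\le\int\varphi\,d\Sigma .
\end{equation}

Call a pair with $E_*\le E$ \emph{unequal} if $1+E_*\le\delta(1+E)$, and \emph{comparable} otherwise. For an unequal pair, $y\le E_*$ implies $|v|^2/2\ge(1-\delta)(1+E)$. Hence
\[
\frac{1+E^+}{1+E}\le1+\delta-\gamma(1-\delta)\frac{v_\omega^2}{|v|^2}.
\]
Now $B\le\int B\,d\omega$, and $\int_0^{2\pi}(1-\gamma\cos^2\alpha)^kd\alpha\to0$ as $k\to\infty$. We can therefore fix first $k\ge3$ and then $\delta>0$ so that, for unequal pairs,
\begin{equation}\label{A2}
\int B\Big(\frac{1+E^+}{1+E}\Big)^kd\omega\le\frac1{8e}\int B\,d\omega .
\end{equation}

\emph{A polynomial moment.} Let $\varphi=(1+E)^k$ and $X_0=\int\varphi\,d\Sigma$. By Eq.~(\ref{A2}), unequal pairs contribute at most $X_0/4$ to the first bound in Eq.~(\ref{A1}). Comparable pairs with $E\le R_1$ contribute at most $C(R_1)$, since $|\Pi|\le C$.

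For comparable pairs with $E>R_1$, both energies exceed $R_2=\delta R_1-1$, and
\[
B\varphi(E^+)\le C\big(|v|\varphi(E_*)+|v_*|\varphi(E)\big).
\]
By Eq.~(\ref{br}) these pairs contribute at most $C[h_{R_2}]X_0$. By Eq.~(\ref{thin}) this is below $X_0/4$ for a fixed large $R_1$. The wall term $J\int\varphi\,dW$ is bounded, and therefore $X_0\le C$. Equation (\ref{interp}) with $a=\frac34$ then gives $[\av{(1+E)^{3/2}}]\le C$.

\emph{A Gaussian moment.} Let $0<\beta\le\frac12$, and put
\[
\varphi=(1+E)^ke^{\beta\min(E,R)},\qquad X(R)=\int\varphi\,d\Sigma .
\]
The function $X$ is finite and continuous, and $X(0)=X_0$. The constants below do not depend on $\beta$ or $R$. We divide the pairs in Eq.~(\ref{A1}) into two groups.

(i) $E>R$ or $E_*\le1/\beta$. Then $\varphi(E^+)\le e\,\varphi(E)\big(\frac{1+E^+}{1+E}\big)^k$, so unequal pairs contribute at most $X/4$. For comparable pairs $E^+\le2E$ and $B\le C(1+E_*)^{3/2}/(1+E)$. They contribute at most
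\[
C\,[\av{(1+E)^{3/2}}]\int\frac{\varphi}{1+E}\,d\Sigma\le\frac X4+C ,
\]
where we split the integral at a large fixed energy.

(ii) $1/\beta<E_*\le E\le R$. Then $\varphi(E^+)\le2^k\varphi(E)e^{\beta(E^+-E)}$, and
\[
B\,e^{-\beta\gamma v_\omega^2/2}\le C\beta^{-1/2}+|v_*|\le C\sqrt{E_*}\le C\sqrt\beta\,(1+E_*).
\]
Put $\tilde\varphi=\varphi/\sqrt{1+E}$. Since $(1-\gamma)(k-\frac12)\ge1$, we obtain
\[
B\varphi(E^+)\le C\sqrt\beta\,\varphi(E)\,\tilde\varphi(E_*)^{1-\gamma}.
\]
By Eqs.~(\ref{br}) and (\ref{interp}), these pairs contribute at most $C\sqrt\beta\,X^{2-\gamma}$.

Adding the wall term, we find $X\le C_0+C_1\sqrt\beta\,X^{2-\gamma}$, where we may assume $C_0\ge X_0$. Choose $\beta=\beta_0$ with $C_1\sqrt{\beta_0}\,(2C_0)^{2-\gamma}<C_0$. Then $X(R)$ never equals $2C_0$, and by continuity it stays below this value. Letting $R\to\infty$ proves Eq.~(\ref{gauss}).

\section*{Appendix B: construction of the steady state}

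\emph{Compactness.} Let $\beta=\beta_0/4$. For $\beta'>\beta$, $p>2$ and $\Lambda>0$, let $\K(\beta',p,\Lambda)$ be the set of measures $f\ge0$, even in $v_x$, such that
\begin{itemize}
\item $\|\av{e^{\beta'E}}\|_p\le\Lambda$;
\item with $f$ extended by zero to $y<0$, the distribution $Df$ is a measure of total variation at most $\Lambda$.
\end{itemize}
This set is convex, bounded in mass, tight and weakly closed. It is thus weakly compact and metrizable. We claim that weak convergence in $\K$ implies
\begin{equation}\label{strong}
\av\varphi_{f_i}\to\av\varphi_f\ \text{ in }L^q,\quad1\le q<p,\qquad\text{for continuous $\varphi$ with }|\varphi|\le Ce^{\beta E}.
\end{equation}

Suppose first that $\varphi$ is smooth, compactly supported and zero near $v_y=0$. Testing $Df$ with $\chi(y)\varphi/v_y$ bounds the variation of $\av\varphi$, so these averages are precompact in $L^1$. Testing $Df$ with functions of $v_y$ alone shows that the $v_y$-marginal of $f$ has variation at most $\Lambda$, and hence density at most $\Lambda$. The region near $v_y=0$ therefore has uniformly small mass. Large energies contribute uniformly little because $\beta'>\beta$. This gives Eq.~(\ref{strong}) in $L^1$, and interpolation gives the other values of $q$.

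\emph{Continuity.} Let $f_i\to f$ in $\K$, and let the kernel parameters converge too. For bounded continuous $\psi$, the function $e^{-\beta(E+E_*)}\int B\psi(y,v')\,d\omega$ is continuous and vanishes at infinity. It is a uniform limit of finite sums of products $\varphi_1(y,v)\varphi_2(y,v_*)$, and it depends continuously on $\lambda,\epsilon$ in the uniform norm. Equation (\ref{strong}) with $q=2$ therefore gives $S_i\to S$ weakly.

Next, $|\nu(y,v)-\nu(y,\tilde v)|\le2n(y)|v-\tilde v|$. With Eq.~(\ref{strong}), this shows that $\sup_{|v|\le R}|\nu_i-\nu|\to0$ in $L^1\cap L^q$ for some $q>2$. By Eq.~(\ref{br}), $\tau_i\to\tau$ uniformly on sets of bounded energy. The limit $\tau$ is continuous in $(z,t)$, since $\nu$ can be approximated in the same norm by continuous functions. Finally $t_z\le2\sqrt{2E}$, and $\int E\,dS_i$ is bounded. It follows that $\F_iS_i\to\F S$ and $\F_iW\to\F W$ weakly, with convergence of the masses.

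\emph{The truncated problem.} Fix $\epsilon\in(0,\frac12]$. The allowed collisions have $|w'|^2\le(1-4\gamma\epsilon^2)|w|^2$. Applying the Schwarz inequality to $2|v'|\le|v+v_*|+|w'|$, we find
\[
E'\le(1-2\gamma\epsilon^2)(E+E_*).
\]
Fix $\beta'$ with $\beta<\beta'<\beta/(1-2\gamma\epsilon^2)$. Then $(|w|+|w|^{2/3})e^{\beta'E'}\le C_\epsilon e^{\beta(E+E_*)}$.

Given $f\in\K(\beta',3,\Lambda)$, form $S$, $\nu$ and $\F$ from $f$, using the kernel (\ref{trunc}) with
\[
\lambda=\big(1+\epsilon\|\av{e^{\beta E}}\|_2^2\big)^{-1}.
\]
Then define
\[
J=\frac{(M-|\F S|)_+}{|\F W|},\qquad \Phi(f)=\F(JW+S).
\]
The choice of $\lambda$ and Eq.~(\ref{L3}) bound $\int e^{\beta'E}dS$ and $\|\int e^{\beta'E}\F S\,dv\|_3$ by a constant $C_\epsilon$ independent of $\Lambda$. Likewise
\[
\int\tau(z,t_z)\,dW=(2\pi)^{-1/2}\int\nu\,e^{-E}\,dy\,dv\le C\lambda\|\av{e^{\beta E}}\|_2\le C_\epsilon .
\]
Jensen's inequality then gives $|\F W|\ge\int2v_ye^{-\tau(z,t_z)}dW\ge c_\epsilon$, so that $J\le C_\epsilon$.

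The distribution $D\Phi(f)$ is the source minus the losses by collision and by landing. Its total variation is at most $2(J+|S|)$. Thus, for $\Lambda$ large, $\Phi$ maps $\K(\beta',3,\Lambda)$ continuously into itself. The Schauder--Tychonoff theorem gives a fixed point $f_\epsilon$.

Its mass is $\max(M,|\F S|)>0$. If $J$ were zero, Eq.~(\ref{cons}) applied to $f_\epsilon$ would make this mass vanish. So $J>0$, the mass is $M$, and $f_\epsilon$ is a steady state for one of the kernels (\ref{trunc}).

\emph{Removal of the truncation.} Equation (\ref{gauss}) holds for $f_\epsilon$ uniformly in $\epsilon$. By Eq.~(\ref{interp}) with $\varphi=e^{3\beta E}$ and $a=\frac23$, all the $f_\epsilon$ lie in a single set $\K(2\beta,p,\Lambda)$ with $p>2$. In particular $\lambda\to1$ as $\epsilon\to0$. Along a subsequence $f_\epsilon$ and $J_\epsilon$ converge. By the continuity proved above, the limit is a steady state of mass $M$ for the physical kernel.

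\emph{Absence of a singular part.} For any steady state, let $f_{\rm s}$ and $S_{\rm s}$ be the parts of $f$ and $S$ that are singular with respect to $dy\,dv$. Free flights preserve $dy\,dv$, so $f_{\rm s}\le\F S_{\rm s}$. At fixed $v_*$ and $\omega$ the map $v\mapsto v'$ is affine, with determinant $(1-r)/2>0$. Hence only collisions whose first grain belongs to $f_{\rm s}$ contribute to $S_{\rm s}$, and
\[
|S_{\rm s}|\le\int\nu\,df_{\rm s}\le\int\big(1-e^{-\tau(z,t_z)}\big)\,dS_{\rm s}.
\]
Since $\tau$ is finite, $S_{\rm s}=0$, and then $f_{\rm s}=0$. Together with Section IV, this proves Result 1.

\end{document}
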